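\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uL}{\underline L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\title{On the semimartingale functions of a continuous semimartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Borel functions $F$ for which $F(X)$ is a semimartingale,
where $X$ is an arbitrary real continuous semimartingale. Prokaj and Bondici
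gave a necessary condition for locally Lipschitz $F$. For such $F$ we show that
the exact condition is the integrability of the local time against $|F''|$.
For general $F$ we prove that $X$ has a natural scale, as diffusions do, and
that in this scale there is a pathwise necessary and sufficient condition.
The scale cannot be dispensed with: the decomposition of $X$ does not determine
the answer. As an application, we show that no non-constant Borel function of
the median process is a semimartingale.

\medskip\noindent
\emph{Keywords:} semimartingale function, local time, natural scale, median
process.\\
\emph{MSC:} 60G44, 60H05, 60J55.
\end{abstract}

\section{Introduction}

Let $X=X_0+M+A$ be a real continuous semimartingale with local times $(L^x_t)$,
and let $F$ be a Borel function. If $F$ is a difference of two convex functions,
\emph{dc} for short, then $F(X)$ is a semimartingale by the It\^o--Tanaka
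formula. For Brownian motion the converse is due to \citet{CJPS}, as part of
their description of the semimartingale functions of a Markov process. Already
for diffusions the boundary needs care. The process $\sqrt{|B|}$ is not a
semimartingale \citep{Yor}, but it becomes one if it is stopped at its first
zero. \citet{MU} give the exact condition for a diffusion at an absorbing
boundary.

Less is known without the Markov property. \citet{Low} showed that $F(X)$ is a
Dirichlet process when $F$ is locally Lipschitz. The result closest to ours is
Theorem~2.2 of \citet{PB}: if $F$ is locally Lipschitz and $F(X)$ is a
semimartingale, then $F$ is dc near every $x$ for which $\E L^x_t$ and
$\E L^{x-}_t$ are positive for large $t$. They also treat random $F$ independent
of $X$. This condition is not sufficient. For Brownian motion started at $1$ and
absorbed at $0$, the function $F(x)=\int_0^x\sin(1/y)\,dy$ satisfies it, but
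fails the test $\int_{0+}x|F''(x)|\,dx<\infty$ of \citet{MU}.

Our goal is a necessary and sufficient condition for every $X$ and every $F$.
In Section~\ref{sec:functions} we prove that, for locally Lipschitz $F$, the
process $F(X)$ is a semimartingale if and only if
\begin{equation}\label{eq:test}
  \int_\R \bigl(L^x_t\wedge L^{x-}_t\bigr)\,|F''|(dx)<\infty
  \quad\text{for all $t$, almost surely.}
\end{equation}
Here $|F''|$ has an infinite atom at each point near which $F$ is not dc.
To pass to arbitrary $F$ we show that a semimartingale function has finite
variation on the range of $X$ and that, in the continuous case, its variation is
again a semimartingale function. Then $X$ and $F(X)$ are both Lipschitz
functions of one semimartingale, the arc length along the graph of $F$. Such a
change of scale may create local time at new levels. We show that there is a
scale in which this can no longer happen, and in that scale we give a complete
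criterion and a change of variables formula. The use of the embedded random walk
of $X$, on which two of our proofs rest, is taken from \citet{PB}.

In Section~\ref{sec:random} we show that the local dc property holds for random
functions with no independence or adaptedness assumption.
Section~\ref{sec:examples} lists classes of processes that are already in
natural scale. It also shows that for general $F$ no criterion in terms of $F$,
$M$ and $A$ alone can exist. Section~\ref{sec:median} concerns the median
process of \citet{PRS}, which also occurs in \citet{HW}. \citet{PB} proved that
it is not a semimartingale. We prove the same for each of its non-constant
functions. The auxiliary results are collected in Section~\ref{sec:tech}, whose
proofs do not use the theorems of the earlier sections. All filtrations satisfy
the usual conditions.

\section{Semimartingale functions}\label{sec:functions}

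By a \emph{function} we mean an $\F_0\otimes\mathcal B(\R)$ measurable map
$F:\Omega\times\R\to\R$. It need not be independent of $X$. Put
\[
  R_t=\{X_u:u\le t\},\qquad N_t(x)=\#\{u\le t:X_u=x\}.
\]
Only the values of $F$ on the ranges $R_t$ affect $F(X)$, and auxiliary
functions may be infinite elsewhere. By compactness, $F(X)$ is continuous on
$[0,t]$ exactly when $F|_{R_t}$ is continuous. In the proofs we may assume
$X_0=0$ and $F(0)=0$, since $\F_0$ measurable translations can be absorbed in
$F$.

We use the version of the local time that is continuous in $t$ and
c\`adl\`ag in $x$, and write $L^{x+}=L^x$ and $\uL^x=L^{x+}\wedge L^{x-}$. Let
$V$ be the variation process of $A$. Almost surely, for all $x$, the measures
$dL^{x\pm}$ are carried by $\{X=x\}$, and
\begin{equation}\label{eq:jumpL}
  L^{x+}_t-L^{x-}_t=2\int_0^t\I_{\{X=x\}}\,dA,
  \qquad\text{so}\qquad \sum_x|L^{x+}_t-L^{x-}_t|\le 2V_t;
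\end{equation}
see \citet[Section VI.1]{RY}.

We say that $F$ is dc on $[a,b]$ if it is the primitive there of a function of
finite variation. Let $G$ be the open set of points near which $F$ is dc, and
let $K=\R\setminus G$. As $\F_0$ is complete, the event that $F$ is dc on a
given interval belongs to $\F_0$. So the components of $G$ can be enumerated in
an $\F_0$ measurable way. On $G$ the second derivative $F''$ is a Radon measure,
and we set $|F''|(\{x\})=\infty$ for $x\in K$. If $F$ is continuous on an open
set $O$, then
\begin{equation}\label{eq:dual}
  |F''|(O)=\sup\Bigl\{\int F\varphi''\,dx:\ \varphi\in C_c^\infty(O),\
  |\varphi|\le1\Bigr\}.
\end{equation}

On the open set of times $\{u:X_u\in G\}$ the It\^o--Tanaka drift
\[
  d\Gamma_u=F'_-(X_u)\,dA_u+\frac12\int_G F''(dx)\,dL^x_u
\]
is a well defined signed Radon measure. We write $|\Gamma|_t\in[0,\infty]$ for
its total variation up to time $t$. A product $F'_\pm(x)L^{x\pm}_t$ is read as
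zero when the local time vanishes.

\begin{theorem}\label{thm:lip}
  Let $X$ be a continuous semimartingale and $F$ a locally Lipschitz function.
  Then $F(X)$ is a semimartingale if and only if \eqref{eq:test} holds. In that
  case
  \begin{equation}\label{eq:ito}
  \begin{split}
    F(X_t)=F(X_0)&+\int_0^t\I_G(X)\bigl(F'_-(X)\,dM+d\Gamma\bigr)\\
    &+\frac12\sum_{x\in K}\bigl(F'_+(x)L^{x+}_t-F'_-(x)L^{x-}_t\bigr)
    +\int_{X_0}^{X_t}\I_K\,dF,
  \end{split}
  \end{equation}
  where all terms but the integral with respect to $M$ have finite variation.
\end{theorem}

\begin{theorem}\label{thm:nec}
  Let $X$ be a continuous semimartingale and $F$ any function. If $F(X)$ is a
  semimartingale, then almost surely, for all $t$,
  \begin{enumerate}[\upshape(i)]
  \item $F$ has finite variation on $R_t$;
  \item $F$ is dc on every interval $[a,b]$ with $\inf_{a<x<b}L^x_t>0$.
  \end{enumerate}
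\end{theorem}

For deterministic $F$, part (ii) gives the theorem of \citet{PB} quoted in the
introduction, without the Lipschitz hypothesis.

Call a function $s$ a \emph{scale} for $X$ if it is almost surely strictly
increasing on each $R_t$ and $s(X)$ is a continuous semimartingale. Put
\[
  U^\pm_t(s)=\{x\in R_t: L_t^{s(x)\pm}(s(X))>0\}.
\]
Write $s\preceq s'$ if almost surely $U^\pm_t(s)\subset U^\pm_t(s')$ for all $t$
and both signs. We say that $X$ is \emph{in natural scale} if $s\preceq\id$ for
every scale $s$. For instance $B^2$ is not in natural scale, since $|B|$ has
local time at zero and $B^2$ has none.

\begin{theorem}\label{thm:main}
  Let $X$ be a continuous semimartingale.
  \begin{enumerate}[\upshape(a)]
  \item There are a continuous semimartingale $S$ in natural scale and a
    Lipschitz function $\phi$, strictly increasing on the range of $S$, such
    that $X=\phi(S)$.
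  \item Suppose that $X$ is in natural scale and $F(X)$ is continuous. Then
    $F(X)$ is a semimartingale if and only if almost surely, for all $t$,
    conditions {\upshape(i)} and {\upshape(ii)} hold and
    \begin{equation}\tag{iii}
      |\Gamma|_t+\sum_{x\in K}\bigl(|F'_+(x)|L^{x+}_t+|F'_-(x)|L^{x-}_t\bigr)
      +\int_{K\cap R_t} N_t(x)\,|dF|(x)<\infty.
    \end{equation}
    In that case \eqref{eq:ito} holds.
  \end{enumerate}
\end{theorem}

This covers every $X$ and $F$. By Lemma~\ref{lem:jumps}, $F(X)$ is a
semimartingale exactly when it is right continuous, (i) holds, and $F_c(X)$ is a
semimartingale, where $F_c$ is the continuous part of $F$. The last property is
decided by applying (b) to $S$ and $F_c\circ\phi$.

\subsection{Lipschitz functions}

The It\^o--Tanaka formula remains valid for our random dc functions. By
linearity it holds when $F''$ is carried by $2^{-n}\Z$. The general case follows
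by moving the mass of $F''$ to the nearest grid point on the right and letting
$n\to\infty$. Put
\[
  F_{a,b}(x)=F\bigl((a\vee x)\wedge b\bigr)-F\bigl((a\vee X_0)\wedge b\bigr).
\]
For $\F_0$ measurable $a<b$ with $[a,b]\subset G$, the formula and
\eqref{eq:jumpL} give
\begin{equation}\label{eq:clip}
  F_{a,b}(X_t)=\int_0^t\I_{(a,b)}(X)\bigl(F'_-(X)\,dM+d\Gamma\bigr)
  +\tfrac12F'_+(a)L^{a+}_t-\tfrac12F'_-(b)L^{b-}_t .
\end{equation}

\begin{lemma}\label{lem:drift}
  Let $Y=F(X)$ be a continuous semimartingale with finite variation part $A^Y$.
  Then $d\Gamma=\I_G(X)\,dA^Y$. Almost surely, for all $t$ and all Borel sets
  $J\subset G$,
  \begin{equation}\label{eq:drift}
    \frac12\int_JL^x_t\,|F''|(dx)\le
    \int_0^t\I_J(X)\bigl(|F'_-(X)|\,|dA|+|dA^Y|\bigr).
  \end{equation}
\end{lemma}
\begin{proof}
  Take rationals $a<b$ and work on the event $\{[a,b]\subset G\}\in\F_0$. The
  semimartingale $Y-F_{a,b}(X)$ is constant on each component of $\{a<X<b\}$,
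  hence so is its finite variation part. The first claim now follows from
  \eqref{eq:clip}. For $J$ in a compact part of $G$, we get \eqref{eq:drift} by
  integrating $(\I_J\,dF''/d|F''|)(X)$ against $d\Gamma$. Monotone convergence
  gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
  Suppose that $Y=F(X)$ is a semimartingale. Let $\delta=2^{-n}$ and
  \begin{equation}\label{eq:walk}
    \tau_0=0,\qquad\tau_{k+1}=\inf\{t>\tau_k:|X_t-X_{\tau_k}|=\delta\}.
  \end{equation}
  Let $F_n$ be the piecewise linear interpolation of $F$ on $\delta\Z$, and put
  \[
    Z=Y-F_n(X),\qquad
    H=\sum_{k:\tau_k<\infty}\sign\bigl(F_n''(\{X_{\tau_k}\})\bigr)
    \I_{(\tau_k,\tau_{k+1}]}.
  \]
  The process $Z$ vanishes at every finite $\tau_k$, so $\int_0^tH\,dZ=H_tZ_t$.
  The only grid point that $X$ can visit during $(\tau_k,\tau_{k+1})$ is
  $X_{\tau_k}$. Hence the It\^o--Tanaka formula for $F_n$ yields
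  \[
    \frac12\int L^x_t\,|F_n''|(dx)
    =\int_0^tH\,dY-\int_0^tH\,(F_n)'_-(X)\,dX-H_tZ_t .
  \]
  The first integrand is bounded by one. Until $X$ leaves a given compact set,
  the second is bounded by an $\F_0$ measurable variable that does not depend on
  $n$. Also $Z_t\to0$. So the right hand side is bounded in probability, and
  \[
    \liminf_n\int L^x_t\,|F_n''|(dx)<\infty\quad\text{almost surely}.
  \]
  Since $F_n\to F$ locally uniformly, \eqref{eq:dual} gives
  $|F''|(O)\le\liminf_n|F_n''|(O)$ for open $O$. The sets $\{x:\uL^x_t>c\}$ are
  open, so by Fatou's lemma
  \[
    \int\uL^x_t\,|F''|(dx)=\int_0^\infty|F''|(\{\uL_t>c\})\,dc
    \le\liminf_n\int L^x_t\,|F_n''|(dx)<\infty .
  \]

  Conversely, assume \eqref{eq:test}. We verify the hypotheses of
  Lemma~\ref{lem:glue}(b). Conditions (i) and (ii) are immediate, and $\uL_t=0$
  on $K$. Let $m$ be a Lipschitz constant of $F$ near $R_t$. By
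  Lemma~\ref{lem:zero} the last two terms of (iii) are finite. The atoms of
  $F''$ in $G\cap R_t$ have size at most $2m$, so \eqref{eq:jumpL} gives
  \[
    |\Gamma|_t\le mV_t+\frac12\int_GL^x_t\,|F''|(dx)
    \le 3mV_t+\frac12\int\uL^x_t\,|F''|(dx)<\infty.
  \]
  Finally, the limits \eqref{eq:ends} follow from (ii) when the limiting local
  time is positive, and from the local boundedness of $F'$ when it is zero.
\end{proof}

\subsection{Change of scale}

For $x\ge0$ let $F^*(x)$ be the variation of $F$ along the dyadic rationals of
$[0,x]$. For $x<0$ let it be minus the variation along those of $[x,0]$. Then
$F^*:\R\to[-\infty,\infty]$ is non-decreasing. If $F(X)$ is a continuous
semimartingale, then so is $F^*(X)$, by Proposition~\ref{prop:var}.

We also need the following factorization. Suppose that $f(X)$ and $s(X)$ are
continuous, $f(0)=s(0)=0$, and $|f(p)-f(q)|\le|s(p)-s(q)|$ for all dyadic $p,q$
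at which $s$ is finite. Taking the infimum over these $q$,
\begin{equation}\label{eq:factor}
  \psi(y)=\inf_q\bigl(f(q)+|y-s(q)|\bigr)
\end{equation}
is a $1$-Lipschitz function, and $f=\psi\circ s$ on every $R_t$.

For dc functions $\phi$ the next lemma is Exercise VI.1.23 of \citet{RY}.

\begin{lemma}\label{lem:chain}
  Let $S$ and $X=\phi(S)$ be continuous semimartingales, where $\phi$ is
  Lipschitz and strictly increasing on the range of $S$. Then almost surely, for
  all $t$ and all $y$ visited by $S$ up to time $t$,
  \[
    L_t^{\phi(y)\pm}(X)=\phi'_\pm(y)\,L^{y\pm}_t(S).
  \]
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:lip}, $L^y_t(S)=0$ for almost every $y$ near which $\phi$
  is not dc, and $d\langle X\rangle=\phi'(S)^2\,d\langle S\rangle$. So the
  occupation formula gives, for all Borel $g\ge0$,
  \[
    \int g(\phi(y))\,L_t^{\phi(y)}(X)\,\phi'(y)\,dy
    =\int g(\phi(y))\,\phi'(y)^2L^y_t(S)\,dy,
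  \]
  with both integrals taken over the range of $S$. Hence
  $L^{\phi(y)}_t(X)=\phi'(y)L^y_t(S)$ almost everywhere on $\{\phi'>0\}$. This
  set has positive measure in every subinterval of the range, so we may take
  one-sided limits along it. If $L^{y\pm}_t(S)=0$, the limit is zero because
  $\phi'$ is bounded. Otherwise $\phi$ is dc on that side of $y$ by
  Theorem~\ref{thm:lip}, and $\phi'$ tends to $\phi'_\pm(y)$. At the ends of the
  range the outward local times vanish for both processes.
\end{proof}

\begin{lemma}\label{lem:arc}
  Let $F(X)$ be a continuous semimartingale. Then $s=\id+F^*$ is a scale. With
  $S=s(X)$ the following holds almost surely for all $t$ and $x\in R_t$. If
  $L^{x+}_t(X)>0$, then $F$ is dc on some $[x,x+\eps]$. If $L^{x-}_t(X)>0$, then
  $F$ is dc on some $[x-\eps,x]$. Moreover,
  \begin{equation}\label{eq:flux}
    |F'_\pm(x)|\,L^{x\pm}_t(X)\le L_t^{s(x)\pm}(S).
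  \end{equation}
\end{lemma}
\begin{proof}
  Proposition~\ref{prop:var} shows that $s$ is a scale. By \eqref{eq:factor},
  $X=\phi(S)$ and $F(X)=\psi(S)$ with $1$-Lipschitz $\phi$ and $\psi$. Let
  $L^{x+}_t(X)>0$ and $y=s(x)$. Lemma~\ref{lem:chain} gives $L^{y+}_t(S)>0$ and
  $\phi'_+(y)>0$. By Theorem~\ref{thm:lip}, both $\phi$ and $\psi$ are dc on a
  right neighborhood of $y$. We shrink it so that $\phi'$ is bounded away from
  zero there. Then $F=\psi\circ\phi^{-1}$ is Lipschitz on a right neighborhood
  of $x$, and its derivative $(\psi'/\phi')\circ s$ has finite variation.
  Finally,
  \[
    |F'_+(x)|L^{x+}_t(X)=|\psi'_+(y)|L^{y+}_t(S)\le L^{y+}_t(S).
  \]
  The left side is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
  Part (i) is in Proposition~\ref{prop:var}. For (ii), Lemma~\ref{lem:jumps}
  allows us to assume that $F(X)$ is continuous. Now apply Lemma~\ref{lem:arc}
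  at each point of $[a,b]$ and use compactness.
\end{proof}

\subsection{The natural scale}

Continuous semimartingales form a complete metrizable vector space in the
topology of \citet{Em}, which is finer than locally uniform convergence in
probability. Consequently:
\begin{equation}\label{eq:sum}
  \parbox{0.82\textwidth}{if $Y^1,Y^2,\dots$ are continuous semimartingales,
  then so is $\sum_nc_nY^n$, provided the constants $c_n>0$ decrease fast
  enough.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(a)}]
  Let $s_1,s_2,\dots$ be scales. On the ranges we have $s_n^*=s_n-s_n(0)$. So by
  \eqref{eq:sum}
  \begin{equation}\label{eq:upper}
    s=\id+\sum_nc_ns_n^*
  \end{equation}
  is a scale for suitable $c_n>0$. By \eqref{eq:factor}, $X$ and every $s_n(X)$
  are Lipschitz functions of $s(X)$. Lemma~\ref{lem:chain} then gives
  $s_n\preceq s$. Thus every countable set of scales has an upper bound.

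  Consider countably many events $E_j(s)$, each increasing in $s$ for
  $\preceq$. Taking an upper bound of maximizing sequences, we find one scale
  that maximizes all the probabilities $\P(E_j(s))$. Above that scale the events
  change only by null sets. We use this twice.

  First take the events $\{[p,q]\subset U^\pm_t(s)\}$ with rational $p<q$ and
  $t$, and let $s'$ be a maximizer. For rational $t$, the interior $O^\pm_t$ of
  $U^\pm_t(s)$ is then almost surely the same for each $s\succeq s'$. Every
  point of $U^+_t(s)$ has a right neighborhood in $U^+_t(s)$. So it lies in
  $O^+_t$ or is the left end of a component of $O_t^+$.

  Next take, for rational $q$ and $t$, the event that $q\in O^+_t$ and the left
  end of its component belongs to $U^+_t(s)$. Add the mirror events for $U_t^-$,
  and let $s''\succeq s'$ be a maximizer of the form \eqref{eq:upper}. If
  $s\succeq s''$, then $U^\pm_t(s)=U^\pm_t(s'')$ almost surely for rational $t$.
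  The same follows for all $t$, as local times are continuous in time. Since any
  two scales have an upper bound, $s''$ dominates every scale.

  Put $S=s''(X)$. Then $X$ is a Lipschitz function of $S$. If $r$ is a scale for
  $S$, then $r\circ s''$ is a scale for $X$, so $r\circ s''\preceq s''$. This
  says that $S$ is in natural scale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\upshape(b)}]
  Let $F(X)$ be a semimartingale. Conditions (i) and (ii) hold by
  Theorem~\ref{thm:nec}, and $|\Gamma|_t<\infty$ by Lemma~\ref{lem:drift}. Take
  $s$, $S$ and $\phi$ as in the proof of Lemma~\ref{lem:arc}. By (ii),
  $\uL_t(X)$ vanishes on $K$. As $X$ is in natural scale, $\uL_t(S)$ vanishes on
  the closed set $\phi^{-1}(K)$. Lemma~\ref{lem:zero}, applied to $S$ and this
  set, gives
  \[
    \sum_{x\in K\cap R_t}\bigl(L^{s(x)+}_t(S)+L^{s(x)-}_t(S)\bigr)<\infty,
    \qquad\int_{K\cap R_t}N_t(x)\,ds(x)<\infty .
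  \]
  Now (iii) follows from \eqref{eq:flux} and $|dF|\le ds$.

  Conversely, assume (i)--(iii). By Lemma~\ref{lem:glue}(b) it is enough to check
  \eqref{eq:ends}. Let $(a,b)$ be a component of $G$. By symmetry we consider
  only $a$. If $L^{a+}_t>0$, use (ii). If $a\notin[\min R_t,\max R_t)$, then
  $L^x_t=0$ for $x>a$ close to $a$. In the remaining case, note that
  $F_{a,b}(X)$ is a continuous semimartingale by Lemma~\ref{lem:glue}(a). Let
  $s$ and $S$ be given by Lemma~\ref{lem:arc} for $F_{a,b}$. As $x\downarrow a$,
  \[
    |F'_+(x)|L^{x+}_t(X)\le L^{s(x)+}_t(S)\longrightarrow L_t^{s(a)+}(S).
  \]
  The limit is zero, because $L^{a+}_t(X)=0$ and $X$ is in natural scale.
\end{proof}

\section{Random semimartingale functions}\label{sec:random}

So far $F$ could be random, but it had to be known at time zero. For conclusion
(ii) even this is unnecessary: the function may depend on the whole future of
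$X$.

\begin{theorem}\label{thm:random}
  Let $X$ and $Y$ be continuous semimartingales. Outside one null set the
  following holds. If $t>0$ and $f:\R\to\R$ satisfy $Y_u=f(X_u)$ for all
  $u\le t$, then $f$ is dc on every $[a,b]$ with $\inf_{a<x<b}L^x_t(X)>0$.
\end{theorem}

Conclusion (i) fails in this generality, as $X_t=t$ and $Y=B$ show.

\begin{proof}
  Let $T_x$ be the hitting time of $x$ by $X$. For rational $r>0$ put
  $F_r(x)=Y_{T_x}$ on $R_r$, and extend $F_r$ by its end values. On the event
  that $Y=F_r(X)$ on $[0,r]$, the function $F_r$ is continuous, and we let
  $\rho_r=\inf\{u\ge r:Y_u\ne F_r(X_u)\}$. Off this event let $\rho_r=r$. Then
  $F_r(X_{(r+u)\wedge\rho_r})$, $u\ge0$, is a semimartingale in
  $(\F_{r+u})_{u\ge0}$. We discard the null sets on which Theorem~\ref{thm:nec}
  fails for one of these countably many processes.

  Let $t$ and $f$ be as in the statement, and suppose $L^{x+}_t>0$. The measure
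  $dL^{x+}$ has no atoms. So its support contains a time $u\in(0,t)$ that
  differs from $T_x$, $\inf\{v:X_v>x\}$ and $\inf\{v:X_v<x\}$. Since $X_u=x$,
  the running maximum and minimum of $X$ are constant near $u$. Choose rationals
  $r<u<r'<t$ with $R_r=R_{r'}$. Then $F_r=f$ on $R_r$, $\rho_r\ge r'$ and
  $L^{x+}_{r'}>L^{x+}_r$. Hence $x<\max R_r$, and $f$ is dc on some
  $[x,x+\eps]$. The same argument works on the left, and compactness finishes
  the proof.
\end{proof}

\section{Examples}\label{sec:examples}

For local martingales the test \eqref{eq:test} needs no Lipschitz hypothesis.

\begin{proposition}\label{prop:mart}
  Let $X$ be a continuous local martingale and let $F(X)$ be continuous. Then
  $F(X)$ is a semimartingale if and only if \eqref{eq:test} holds.
\end{proposition}
\begin{proof}
  Here $L^x_t$ is continuous in $x$. If $F(X)$ is a semimartingale, then $L_t=0$
  on $K$ by Theorem~\ref{thm:nec}, and \eqref{eq:drift} with $J=G$ gives
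  \eqref{eq:test}.

  Conversely, \eqref{eq:test} implies $|\Gamma|_t<\infty$ and $L_t=0$ on $K$.
  Let $a\le0\le b$ be the points of $K\cup\{\pm\infty\}$ nearest to $X_0=0$. By
  Tanaka's formula, $(X-b)^+$ and $(a-X)^+$ are non-negative local martingales
  starting from zero, so they vanish. If $a=b$, then $X$ is constant. Otherwise
  $F(X)=F_{a,b}(X)$, and Lemma~\ref{lem:glue}(a) applies.
\end{proof}

The next proposition shows that Theorem~\ref{thm:main}(b) often applies with no
change of scale. It covers drifts of Girsanov type, reflection and skewness at
given levels, and perturbation at the running extremes. We write $|R_u|$ for the
length of $R_u$.

\begin{proposition}\label{prop:natural}
  Suppose that for each $t$, almost surely,
  \[
    |dA_u|\le\beta_u\,d\langle X\rangle_u
    +\int\nu(dx)\,d(L^{x+}_u+L^{x-}_u)+\gamma\,d|R_u|\quad\text{on }[0,t],
  \]
  where $\int_0^t\beta^2d\langle X\rangle<\infty$, $\nu$ is a finite measure and
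  $\gamma<\infty$, all possibly random. Then $X$ is in natural scale. So is
  every continuous adapted process of finite variation.
\end{proposition}
\begin{proof}
  It suffices to show $s\preceq\id$ for scales of the form \eqref{eq:upper}.
  Write $S=s(X)$ and $X=\phi(S)$. Suppose that
  $L^{\phi(y)+}_t(X)=0<L^{y+}_t(S)$. Then $\phi$ is dc on a right neighborhood
  of $y$, and $\phi'_+(y)=0$ by Lemma~\ref{lem:chain}. Put $I=(y,y+\eps)$,
  $J=\phi(I)$ and $m=\sup_I\phi'_-$, so that $0<m\le|\phi''|(I)$.

  Let $\eps\to0$. The local time $L_t(S)$ stays bounded below on $I$, and
  $\int_0^t\I_I(S)|dA^S|\to0$. So \eqref{eq:drift} for $S$ and $\phi$ gives
  $m=O(v)$, where $v=\int_0^t\I_J(X)|dA|$. On the other hand $|J|\le m\eps$, and
  $\ell=\sup_JL_t(X)=O(m)$ by Lemma~\ref{lem:chain}. The hypothesis and the
  Cauchy--Schwarz inequality give
  \[
    v\le\Bigl(|J|\,\ell\int_0^t\beta^2d\langle X\rangle\Bigr)^{1/2}
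    +2\ell\,\nu(J)+\gamma|J|=o(m),
  \]
  a contradiction. If $X$ has finite variation, then $L(X)=0$, and
  Lemma~\ref{lem:chain} already contradicts $m>0$. The left side is symmetric.
\end{proof}

By Theorem~\ref{thm:lip}, for Lipschitz $F$ the answer is the same in all
filtrations in which $X$ is a semimartingale. One might hope for a criterion
that covers all $F$ and involves only $F$, $M$, $A$ and the local times. There
is none.

\begin{proposition}\label{prop:impossible}
  There are a continuous process $X$, filtrations $\F\subset\G$ and a
  deterministic increasing homeomorphism $F$ of $\R$ with the following
  properties. The process $X$ is a semimartingale with the same decomposition in
  $\F$ and in $\G$, while $F(X)$ is a semimartingale in $\F$ but not in $\G$.
\end{proposition}
\begin{proof}
  Let $Q$ be a compact nowhere dense set of positive Lebesgue measure. Take a
  smooth $\phi$ such that $\phi'\ge0$ vanishes exactly on $Q$ and $\phi'=1$ near
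  $\pm\infty$. Let $\F$ be the filtration of a Brownian motion $B$, and put
  $X=\phi(B)$ and $F=\phi^{-1}$. Then $F(X)=B$ and $M=\int\phi'(B)\,dB$. The
  martingale $\tilde M=\int\I_Q(B)\,dB$ is orthogonal to $M$, and
  $\langle\tilde M\rangle_\infty=\infty$. Write
  $\tilde M=W_{\langle\tilde M\rangle}$ with a Brownian motion $W$, and let $\G$
  be the initial enlargement of $\F$ by $\sigma(W)$.

  We argue as in the usual proof of Knight's theorem. For a deterministic step
  function $f$ with compact support, let $Z$ be the stochastic exponential of
  $i\int f(\langle\tilde M\rangle)\,d\tilde M$. It is a bounded martingale
  orthogonal to $M$. Hence $\E[(M_t-M_u)Z_\infty\I_E]=0$ for $u<t$ and
  $E\in\F_u$. The variables $Z_\infty$ are total in $L^2(\sigma(W))$. So $M$ is
  a $\G$-martingale, and $X$ keeps its decomposition.

  If $B$ were a $\G$-semimartingale, then so would be $\tilde M$. After a time
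  change, $W$ would be a semimartingale in a filtration in which its whole path
  is known at time zero. The sums $\sum_j|W_{u_{j+1}}-W_{u_j}|$ over partitions
  of $[0,1]$ would be integrals of predictable processes bounded by one, and
  therefore bounded in probability. This is false.
\end{proof}

\section{No function of the median process is a semimartingale}
\label{sec:median}

Let $B$ be a Brownian motion with natural filtration $\F$, and let $D$ be the
flow of
\[
  dD_t(x)=\sigma(D_t(x))\,dB_t,\qquad D_0(x)=x .
\]
The median process is $D_t^{-1}(1/2)$ for $\sigma(x)=x\wedge(1-x)$. The next
theorem has the hypotheses of Theorem~5.1 of \citet{PB}, which is the case
$F=\id$.

\begin{theorem}\label{thm:median}
  Let $\sigma$ be Lipschitz and either convex or concave. Let $C$ be a component
  of $\{\sigma\ne0\}$ in which $\sigma'$ has a jump, and let $\alpha\in C$. If
  $F:C\to\R$ is a Borel function and $F(D_t^{-1}(\alpha))$, $t\ge0$, is a
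  semimartingale in $\F$, then $F$ is constant.
\end{theorem}

We use three results of \citet{PB}: their Lemma~5.2, Corollary~5.9 and
Theorem~3.1.
\begin{enumerate}
\item[(P1)] Almost surely the maps $D_t$ are increasing $C^1$ diffeomorphisms
  of $C$.
\item[(P2)] Almost surely, $D_1'$ has infinite variation on every
  $[x,y]\subset C$, $x<y$, for which
  $(\min_{u\le1}D_u(x),\max_{u\le1}D_u(y))$ contains a jump of $\sigma'$.
\item[(P3)] Let $\xi$ be independent of a filtration $\mathcal H$, and let
  $Y(z)$ be $\mathcal H$-adapted processes depending measurably on a parameter
  $z$. If $Y(\xi)$ is a continuous semimartingale in
  $\mathcal H\vee\sigma(\xi)$, then $Y(z)$ is an $\mathcal H$-semimartingale for
  almost every $z$ with respect to the law of $\xi$.
\end{enumerate}
We also follow them in splitting the inverse flow at a fixed time. The new point
is that averaging along the flow up to a stopping time makes $F$ smooth.

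\begin{proof}
  We may assume $\sigma>0$ on $C$. A primitive $h$ of $1/\sigma$ maps $C$ onto
  $\R$, and $\Phi_t=h\circ D_t\circ h^{-1}$ satisfies
  \[
    \Phi_t(x)=x+B_t+\int_0^tb(\Phi_u(x))\,du,\qquad
    b=-\tfrac12\sigma'\circ h^{-1}.
  \]
  As $b$ is bounded, the law of $\Phi(x)$ on $[0,1]$ is equivalent to that of
  $x+B$. Put $a=h(\alpha)$, $g_t=\Phi_t^{-1}$ and $q_t=g_t(a)$. Let $q^{(t)}$ be
  the copy of $q$ built from $B_{t+\cdot}-B_t$. It is independent of $\F_t$, and
  \begin{equation}\label{eq:flow}
    q_{t+u}=g_t(q^{(t)}_u),\qquad u\ge0.
  \end{equation}
  Suppose that $F:\R\to\R$ is not constant and $F(q)$ is a semimartingale.

  \emph{Step 1: we may take $F$ continuous, strictly increasing, with values in
  $[0,1]$.} Fix $x$. The sign of $q_t-x$ is that of $a-\Phi_t(x)$. So with
  positive probability $q$ visits $x$ infinitely often before time $1$ and makes
  excursions from $x$ in both directions. By Proposition~\ref{prop:var}, $F$ has
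  locally finite variation. The right continuity of $F(q)$ at the starting times
  of these excursions gives $F(x\pm)=F(x)$. Using Proposition~\ref{prop:var}
  again, we replace $F$ by $\frac12+\frac1\pi\arctan F^*$.

  By \eqref{eq:flow} and (P3), $F(g(q))$ is a semimartingale for almost every
  value $g$ of $g_1$. Let $x$ be in the support of $dF$ and let $I$ be an open
  interval. The function $F\circ g_1$ is not constant on $I$ when
  $\Phi_1(x)\in I$, which has positive probability. Choose one such value $g$
  for each rational interval. Adding the functions $F\circ g$ with small
  weights, as in \eqref{eq:sum}, gives a function of the required kind.

  \emph{Step 2: a uniform bound.} Put $X=F(q)=X_0+M+A$. By Step~1 and Fubini's
  theorem, $\int\#\{u\le1:q_u=x\}\,dF(x)=\infty$ with positive probability. By
  \eqref{eq:banach} this integral is the variation of $X$ on $[0,1]$, so
  $L_1(X)$ is not identically zero with positive probability. Hence there are a
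  deterministic open interval $J$, with closure in $F(\R)$, and $c>0$ such that
  \[
    E=\Bigl\{\inf_JL_1(X)\ge c,\ \int_0^1\I_J(X)\,|dA|\le c/4\Bigr\}
  \]
  has probability $p>0$. Let $E_t$ be the same event for $X^{(t)}=F(q^{(t)})$.
  It is independent of $\F_t$. Put
  \[
    \Psi_t=F\circ g_t\circ F^{-1},\qquad n_t=|\Psi_t''|(J).
  \]

  Fix $t\le1$. Both $X^{(t)}$ and $\Psi_t(X^{(t)})=X_{t+\cdot}$ are
  semimartingales in $(\F_{t+u})_{u\ge0}$. Theorem~\ref{thm:nec} gives
  $n_t<\infty$ on $E_t$, hence almost surely by independence. Since
  $\sup_J|\Psi_t'|\le n_t+1/|J|$, inequality \eqref{eq:drift} shows that on
  $E_t$
  \[
    \frac c2\,n_t\le\frac c4\Bigl(n_t+\frac1{|J|}\Bigr)+V_2,
    \qquad\text{that is,}\qquad n_t\le\eta:=\frac1{|J|}+\frac{4V_2}c .
  \]
  Choose $k$ with $\P(\eta>k)<p$, and consider the continuous martingale
  $Z_t=\P(\eta>k\mid\F_t)$. As $\{n_t>k\}\cap E_t\subset\{\eta>k\}$, we have
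  $Z_t\ge p$ on $\{n_t>k\}$. So the stopping time
  $\tau=1\wedge\inf\{t:Z_t\ge p\}$ is positive, and for each $t$ we have
  $n_t\le k$ almost surely on $\{t<\tau\}$.

  \emph{Step 3: averaging.} The function
  \[
    \bar F(x)=\E\int_0^\tau F(g_t(x))\,dt
  \]
  is bounded, continuous and strictly increasing. By \eqref{eq:dual} and Step~2,
  $|(\bar F\circ F^{-1})''|(J)\le k$. The measure $\mu=d\bar F$ satisfies
  \[
    \int\varphi\,d\mu=\int dF(x)\,\E\int_0^\tau\varphi(\Phi_t(x))\,dt
  \]
  for bounded Borel $\varphi$. For $\varphi\in C_c^\infty(\R)$, It\^o's formula
  therefore gives
  \[
    \int\bigl(\tfrac12\varphi''+b\varphi'\bigr)d\mu
    =\int\bigl(\E\varphi(\Phi_\tau(x))-\varphi(x)\bigr)\,dF(x).
  \]
  Thus the distribution $(\frac12\mu'-b\mu)'$ is a finite measure, and
  $\frac12\mu'-b\mu$ is a bounded function. It follows first that $\mu'$ is a
  Radon measure, so $\mu$ has a locally bounded density. It follows next that
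  $\mu'$ is locally bounded. Hence $\bar F'$ is locally Lipschitz.

  A strictly increasing dc function has a dc inverse after restriction to a
  suitable subinterval, and compositions of increasing dc functions are dc. So
  $F^{-1}=\bar F^{-1}\circ(\bar F\circ F^{-1})$ is dc on a subinterval of $J$.
  Shrinking once more, we find an open interval $I$ with $F(I)\subset J$ such
  that $F$ is dc on $I$ and $F^{-1}$ is dc on $F(I)$.

  \emph{Step 4: the contradiction.} Fix $x\in I$ and a jump point $z$ of $b$.
  With positive probability $\Phi(x)$ visits both sides of $z$ before time $1$
  and $\Phi_1(x)\in I$. On this event $g_1=F^{-1}\circ\Psi_1\circ F$ is dc near
  $\Phi_1(x)$, because $n_1<\infty$. By (P1), $\Phi_1'=1/(g_1'\circ\Phi_1)$ then
  has finite variation near $x$. As $h'$ is positive and locally Lipschitz,
  $D_1'$ has finite variation near $h^{-1}(x)$. This contradicts (P2).
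\end{proof}

\section{Some technical results}\label{sec:tech}

In the first two statements $X$ need not be a semimartingale. We keep the
normalization $X_0=0$, $F(0)=0$.

Suppose that $F(X)$ is right continuous, and let $0\le x<\max R_t$. As
$y\downarrow x$, the hitting times of $y$ decrease to a time at which $X=x$.
Hence, arguing in the same way below zero,
\begin{equation}\label{eq:onesided}
  F\text{ is right continuous on }[0,\max R_t)\text{ and left continuous on }
  (\min R_t,0].
\end{equation}

\begin{proposition}\label{prop:var}
  Let $X$ be a continuous adapted process and let $Y=F(X)$ be a semimartingale.
  Then almost surely $F$ has finite variation on every $R_t$. If $Y$ is
  continuous, then $F^*(X)$ is a continuous semimartingale.
\end{proposition}
\begin{proof}
  The process $Y$ is predictable and c\`adl\`ag, hence locally bounded. So it is
  a special semimartingale, $Y=M^Y+A^Y$. After stopping, we may assume that
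  $M^Y$ and the variation of $A^Y$ are bounded, and that $X$ is constant after a
  fixed time. Write $R$ for the whole range.

  Let $\delta=2^{-n}$, take the times \eqref{eq:walk}, and put
  $\G_k=\F_{\tau_k}$. On $\{\tau_k<\infty\}$ let
  \[
    \Delta^+_k=F(X_{\tau_k}+\delta)-F(X_{\tau_k}),\qquad
    \Delta^-_k=F(X_{\tau_k})-F(X_{\tau_k}-\delta),
  \]
  and set both to zero elsewhere. Let $E^\pm_k$ be the event that
  $\tau_{k+1}<\infty$ and $X_{\tau_{k+1}}=X_{\tau_k}\pm\delta$, and let
  $p^\pm_k=\P(E^\pm_k\mid\G_k)$. Define
  \[
    \xi_k=\Delta^+_k\I_{E^+_k}-\Delta^-_k\I_{E^-_k},\qquad
    \xi^*_k=|\Delta^+_k|\I_{E^+_k}-|\Delta^-_k|\I_{E^-_k}.
  \]
  Then $|\xi^*_k|=|\xi_k|$. Since $\Delta^\pm_k$ are $\G_k$ measurable,
  \begin{equation}\label{eq:triangle}
    |\E(\xi^*_k\mid\G_k)|=\bigl|p^+_k|\Delta^+_k|-p^-_k|\Delta^-_k|\bigr|
    \le|p^+_k\Delta^+_k-p^-_k\Delta^-_k|=|\E(\xi_k\mid\G_k)| .
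  \end{equation}
  We have $\xi_k=Y_{\tau_{k+1}}-Y_{\tau_k}$, except for the single $k$ with
  $\tau_k<\infty=\tau_{k+1}$, for which $\xi_k=0$. Therefore
  \begin{gather*}
    \E\sum_k|\E(\xi_k\mid\G_k)|\le\E\Var(A^Y)+2\|Y\|_\infty,\\
    \E\sum_k\xi_k^2\le2\E\bigl[(M^Y_\infty)^2+\Var(A^Y)^2\bigr],
  \end{gather*}
  where $\Var$ denotes total variation. By \eqref{eq:triangle} the same bounds
  hold for $\xi^*_k$. The Doob decomposition and Doob's inequality now give a
  constant $c$, independent of $n$, such that
  \begin{equation}\label{eq:BD}
    \E\sup_m\Bigl|\sum_{k<m}h_k\xi_k^*\Bigr|\le c
    \quad\text{for all $\G_k$ measurable $h_k$ with $|h_k|\le1$.}
  \end{equation}

  Define $F_n^*$ on $\delta\Z$ like $F^*$, using only the points of $\delta\Z$.
  Then $\sum_{k<m}\xi^*_k=F_n^*(X_{\tau_m})$ on $\{\tau_m<\infty\}$, and the walk
  visits every point of $R\cap\delta\Z$. So the variation of $F$ along
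  $R\cap\delta\Z$ has mean at most $2c$. By monotone convergence, $F$ has finite
  variation along the dyadic points of $R$. By \eqref{eq:onesided} and the
  boundedness of $F$ on $R$, it has finite variation on $R$.

  Now let $Y$ be continuous. Then $F$ and $F^*$ are continuous on $R$, and
  $\max_{R\cap\delta\Z}|F_n^*-F^*|\to0$. The sum
  $Z^n_t=\sum_{k:\tau_k<t}\xi^*_k$ is the value of $F^*_n$ at a point of $R$
  within $2\delta$ of $X_t$. Thus $Z^n_t\to F^*(X_t)$. Let $t_0<\dots<t_r$, and
  let $H_j$ be $\F_{t_j}$ measurable with $|H_j|\le1$. Apply \eqref{eq:BD} with
  $h_k=\sum_jH_j\I_{\{t_j\le\tau_k<t_{j+1}\}}$. Fatou's lemma gives
  \[
    \E\Bigl|\sum_jH_j\bigl(F^*(X_{t_{j+1}})-F^*(X_{t_j})\bigr)\Bigr|\le c .
  \]
  By the Bichteler--Dellacherie theorem \citep[Chapter VIII]{DM}, $F^*(X)$ is a
  semimartingale.
\end{proof}

\begin{lemma}\label{lem:jumps}
  Let $X$ be continuous and adapted. Suppose that $F(X)$ is right continuous and
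  $F$ has finite variation on every $R_t$. Then $F=F_c+F_j$, where $F_c(X)$ is
  continuous and $F_j(X)$ is c\`adl\`ag and of finite variation. If $X$ is a
  semimartingale, then $F_j$ is constant on every $[a,b]$ with
  $\inf_{a<x<b}L^x_t>0$.
\end{lemma}
\begin{proof}
  By \eqref{eq:onesided}, the jump part of $F$ on the ranges is
  \[
    F_j(x)=\sum_{z>0}\bigl(F(z)-F(z-)\bigr)\I_{\{x\ge z\}}
    +\sum_{z<0}\bigl(F(z)-F(z+)\bigr)\I_{\{x\le z\}}.
  \]
  It can be computed from the values of $F$ at $x$ and at dyadic points, so it
  is a function in our sense. Let $z>0$ be a jump point. Once $X$ has reached
  $z$, it never goes below $z$: otherwise $F(X)$ would fail to be right
  continuous at the start of such an excursion. So $\I_{\{X\ge z\}}$ is
  non-decreasing and right continuous, and $L^{z-}=0$ in the semimartingale
  case. In particular $z\notin(a,b]$. Negative jump points are symmetric, and
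  the jumps in $R_t$ are absolutely summable.
\end{proof}

The indicatrix theorem of \citet{Ban} says that the variation of a continuous
path is the integral over $y$ of its number of visits to $y$. A continuous
non-decreasing $\kappa$ takes only countably many values more than once, so
\begin{equation}\label{eq:banach}
  \Var\bigl(\kappa(X);[0,t]\bigr)=\int N_t(x)\,d\kappa(x).
\end{equation}
From now on $X$ is again a continuous semimartingale.

\begin{lemma}\label{lem:zero}
  Let $Q$ be an $\F_0$ measurable closed set such that almost surely $\uL_t=0$
  on $Q$ for all $t$. Then almost surely, for all $t$,
  \[
    \sum_{x\in Q}(L^{x+}_t+L^{x-}_t)\le2V_t\qquad\text{and}\qquad
    \int_QN_t(x)\,dx<\infty .
  \]
\end{lemma}
\begin{proof}
  On $Q$ we have $L^{x+}_t+L^{x-}_t=|L^{x+}_t-L^{x-}_t|$, so the first claim
  follows from \eqref{eq:jumpL}. In particular $L_t=0$ almost everywhere on $Q$,
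  whence $\int\I_Q(X)\,dM=0$. Let $(a_n,b_n)$ be the components of
  $\R\setminus Q$, and put $\kappa(x)=\int_0^x\I_Q$. Formula \eqref{eq:clip} for
  the identity function is valid also with infinite ends. Summing it over $n$
  gives
  \[
    \kappa(X_t)=X_t-\sum_n\id_{a_n,b_n}(X_t)
    =\int_0^t\I_Q(X)\,dA-\frac12\sum_n\bigl(L^{a_n+}_t-L^{b_n-}_t\bigr).
  \]
  The right hand side has finite variation by the first claim. Now use
  \eqref{eq:banach}.
\end{proof}

\begin{lemma}\label{lem:glue}
  Suppose that $F(X)$ is continuous and $|\Gamma|_t<\infty$ for all $t$, almost
  surely.
  \begin{enumerate}[\upshape(a)]
  \item If $(a,b)$ is an $\F_0$ measurable choice of a component of $G$, then
    $F_{a,b}(X)$ is a continuous semimartingale.
  \item Suppose also that almost surely, for all $t$, conditions
    {\upshape(i)--(iii)} hold and every component $(a,b)$ of $G$ satisfies
    \begin{equation}\label{eq:ends}
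      \lim_{x\downarrow a}F'_+(x)L^{x+}_t=F'_+(a)L^{a+}_t,\qquad
      \lim_{x\uparrow b}F'_-(x)L^{x-}_t=F'_-(b)L^{b-}_t .
    \end{equation}
    Then $F(X)$ is a semimartingale with decomposition \eqref{eq:ito}.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We begin with an estimate. Let $Z=\hat M+\Lambda$, where $\hat M$ is a
  continuous local martingale, $\Lambda$ is continuous, adapted and monotone in
  an $\F_0$ measurable direction, and both start from zero. If $|Z|\le k$, then
  optional stopping gives $\E|\Lambda_\infty|\le k$. It\^o's formula for $Z^2$
  then yields
  \begin{equation}\label{eq:energy}
    \E\langle\hat M\rangle_\infty\le k^2+2k\,\E|\Lambda_\infty|\le3k^2 .
  \end{equation}

  (a) Choose $\F_0$ measurable points $c\in(a,b)$ and $x_j\in(a,c)$ with
  $x_j\downarrow a$. Stop when the continuous adapted process
  \[
    2\sup_{u\le t}|F(X_u)|+|\Gamma|_t+|F'_-(c)|L^{c-}_t
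  \]
  reaches $k$. By \eqref{eq:clip} for $[x_j,c]$, the stopped process
  \[
    \int\I_{(x_j,c)}(X)F'_-(X)\,dM+\tfrac12F'_+(x_j)L^{x_j+}
  \]
  is bounded by $k$. Applying \eqref{eq:energy} and letting $j$ and then $k$
  tend to infinity, we get
  \[
    \int_0^t\I_{(a,c)}(X)F'_-(X)^2\,d\langle X\rangle<\infty
    \quad\text{almost surely}.
  \]
  So the integrals in \eqref{eq:clip} for $[x_j,c]$ converge locally uniformly
  in probability. So does the left hand side, since $F$ is continuous on the
  ranges. Hence $\frac12F'_+(x_j)L^{x_j+}$ converges as well. Its limit
  $\Lambda^a$ is continuous and adapted, and it is monotone as a limit of
  monotone paths. Treating $b$ in the same way, we obtain
  \begin{equation}\label{eq:component}
    F_{a,b}(X_t)=\int_0^t\I_{(a,b)}(X)\bigl(F'_-(X)\,dM+d\Gamma\bigr)
    +\Lambda^a_t-\Lambda^b_t .
  \end{equation}

  (b) By \eqref{eq:ends}, $\Lambda^a=\frac12F'_+(a)L^{a+}$ and
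  $\Lambda^b=\frac12F'_-(b)L^{b-}$. Enumerate the components as $(a_n,b_n)$ and
  add the first $m$ of the identities \eqref{eq:component}. The left hand side
  is bounded by $\Var(F;R_t)$. The variation of the finite variation part is
  bounded by the first two terms of (iii). These bounds are continuous and
  adapted, and they do not depend on $m$. Stopping them and using
  \eqref{eq:energy} with $\Lambda=0$, we get
  $\int_0^t\I_G(X)F'_-(X)^2\,d\langle X\rangle<\infty$.

  So \eqref{eq:component} can be summed over all $n$. By (ii), every $x\in K$
  with $L^{x+}_t>0$ is some $a_n$, and every $x\in K$ with $L^{x-}_t>0$ is some
  $b_n$. By (i) and continuity,
  \[
    F(X_t)=\sum_nF_{a_n,b_n}(X_t)+\int_0^{X_t}\I_K\,dF .
  \]
  This proves \eqref{eq:ito}. Finally, \eqref{eq:banach} with
  $d\kappa=\I_K|dF|$ shows that the last term has variation at most
  $\int_{K\cap R_t}N_t\,|dF|<\infty$ on $[0,t]$.
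\end{proof}

\end{document}
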